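\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newenvironment{remark}{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}[1][Proof]{\noindent{\em #1\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ld}{\operatorname{ld}}

\title{On non-rational hypersurface singularities\\
without strictly log canonical deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every non-rational isolated surface singularity in the 3-space can be
deformed to a parabolic one. In higher dimensions the natural candidates for
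the role of the parabolic singularities are the strictly log canonical
(purely elliptic) ones. We show that they do not suffice. In dimension 7, and
in every sufficiently large dimension, there is a non-rational isolated
hypersurface singularity which cannot be deformed to any strictly log
canonical singularity. The 7-dimensional example is explicit. The proof rests
on a general criterion for all non-rational deformations of a
quasihomogeneous complete intersection to have non-negative weight.
\end{abstract}

\section*{Introduction}
Let $(X,0)\subset(\CC^{n+1},0)$, $n\ge2$, be an isolated hypersurface
singularity with the equation $f=0$, and let $\omega=dx/df$. The log
discrepancy of a prime divisor $E$ on a resolution of $X$ is
$\ld(E)=1+\ord_E\omega$. The singularity is rational if $\ld(E)>0$ for all
$E$, and log canonical if $\ld(E)\ge0$ for all $E$. Both properties can be
read off from arcs: the first means that all the spaces of truncated arcs on
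$X$ are irreducible \cite{M}, the second that they are pure dimensional
\cite{EMY}. A log canonical singularity which is not rational is called
{\em strictly log canonical}. Such singularities are also known as purely
elliptic ones, and they are exactly the non-rational Du Bois ones \cite{I}.
We say that $(X,0)$ can be {\em deformed} to a singularity of a given class
if singularities of this class occur in the fibres of its miniversal
deformation at points arbitrarily close to $0$.

For $n=2$ the rational singularities are the simple ones, and the strictly
log canonical singularities are the parabolic ones $P_8$, $X_9$, $J_{10}$ and
the hyperbolic ones $T_{p,q,r}$. By a theorem of V.~I.~Arnold \cite{A} and
K.~Saito \cite{S}, the parabolic singularities confine the simple ones: every
non-simple singularity can be deformed to a parabolic one. This fact lies at
the base of E.~Brieskorn's hierarchy of the unimodular singularities
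\cite{B}. It also governs the arc filtration. W.~Ebeling and
S.~M.~Gusein-Zade \cite{EG} found that, for a uni- or bimodular surface
singularity, the Poincar\'e series of this filtration is determined by the
smallest parabolic singularity to which it can be deformed. An extension of
this picture to higher dimensions has to begin with the following question.
\begin{quote}
Can every non-rational isolated hypersurface singularity be deformed to a
strictly log canonical one?
\end{quote}

The answer is positive whenever the non-rationality is detected by weights,
that is, whenever for some coordinates $x_0,\dots,x_n$ and positive weights
$w_0,\dots,w_n$ all monomials of $f$ have degree at least $\sum w_i$. Indeed,
the function $f+t\,x_0\cdots x_n$ then has the same property, and for small
$t\ne0$ it is log canonical, because a normal crossing divisor is log
canonical and this is an open condition. This covers all quasihomogeneous and
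all Newton non-degenerate singularities. M.~Reid \cite[\S4]{R} conjectured
that non-rationality is always detected by weights. For $n=3$ he expected the
95 weight systems of K3 hypersurfaces (see \cite{Y}) to replace the three
parabolic ones. S.~Ishii and M.~Tomari \cite{IT} disproved this conjecture.
The question above is a weaker, coordinate free form of it, and to our
knowledge it has remained undecided.

In this paper we show that the answer is negative. The function
\begin{equation}\label{example}
(z_1^2+z_2^3+z_3^5+z_4^{17}+z_5^{23})^2+z_1^3z_3z_5^8
+\sum_{\nu=1}^5z_\nu^{48}+x_1^5+x_2^7+x_3^{11}
\end{equation}
defines a non-rational isolated singularity in $(\CC^8,0)$, and every
singularity in its miniversal deformation is either rational or not log
canonical. Singularities with this property exist in all sufficiently large
dimensions as well. Thus, in these dimensions, any list of singularities
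confining the rational ones has to contain singularities which are not log
canonical.

The main difficulty is to control all deformations at once, including those
which are degenerate in every system of coordinates. For this we prove a
general rigidity theorem. If the graded ring of a quasihomogeneous complete
intersection has sufficiently large gaps just below the degrees of its
equations, then every non-rational deformation of it has non-negative weight.
A quasihomogeneous hypersurface never has such a gap. However, a hypersurface
singularity can be a deformation of positive weight of a complete
intersection which has one.

\section{Deformations of quasihomogeneous complete intersections}
We first recall what we need about multiplier ideals
\cite[Chapter~9]{L}. Let $Z$ be a normal Gorenstein variety and $\omega$ a
local generator of its canonical sheaf. Let $g\ne0$ be a function and
$\bb=(b_1,b_2,\dots)\ne0$ an ideal on $Z$, and let $c,\lambda\ge0$ be
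rational numbers. The multiplier ideal $\JJ(Z,g^c\bb^\lambda)$ consists of
the functions $H$ such that
\begin{equation}\label{mult}
\ord_EH+\ld(E)>c\ord_Eg+\lambda\ord_E\bb
\end{equation}
for all prime divisors $E$ on resolutions of $Z$. Equivalently, the measure
$|H|^2|g|^{-2c}(\sum|b_i|^2)^{-\lambda}|\omega|^2$ is locally finite. The
{\em restriction theorem} \cite[Section~9.5.A]{L} states that
$$
\JJ\bigl(Z_0,(g^c\bb^\lambda)|_{Z_0}\bigr)\subset
\JJ(Z,g^c\bb^\lambda)\cdot\OO_{Z_0}
$$
for a normal Cartier divisor $Z_0\subset Z$ on which neither $g$ nor $\bb$
vanishes identically. We say that $g^c$ is {\em klt} (Kawamata log terminal)
on an open set if the measure $|g|^{-2c}|\omega|^2$ is locally finite there.
The same term is used for products of such powers.

Give the coordinates $u_1,\dots,u_N$ of $\CC^N$ positive integer weights
$w_1,\dots,w_N$. Let $X_0=\{F_1=\dots=F_p=0\}$ be a normal complete
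intersection of dimension $N-p\ge2$, where $F_i$ is quasihomogeneous of
degree $d_i$. The singularity of $X_0$ need not be isolated. We assume that
$$
\varepsilon:=\sum d_i-\sum w_j>0 .
$$
The form $\omega=du/dF_1\wedge\dots\wedge dF_p$ has degree $-\varepsilon$.
We say that $X_0$ satisfies the {\em gap condition} if, for every $i$ and
every non-zero homogeneous $g\in\CC[X_0]$ of degree $e<d_i$, there is a
rational number $c$ such that
\begin{equation}\label{gap}
\frac{\varepsilon}{d_i-e}<c\le\frac{\min_jw_j}{d_i}
\qquad\mbox{and}\qquad g^c\mbox{ is klt on }X_0\setminus\{0\}.
\end{equation}

Let $T$ be a smooth irreducible affine curve with a point $0\in T$ and a
local parameter $s$ at this point. Let $\Phi_1,\dots,\Phi_p$ be regular
functions on $\CC^N\times T$ which vanish on $\{0\}\times T$ and restrict to
$F_1,\dots,F_p$ on $\CC^N\times\{0\}$. They define a family $\XX$ with fibres
$X_t$. Let $\OO$ be the local ring of $\CC^N\times T$ at $(0,0)$, and let
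$I=(u_1,\dots,u_N)\subset\OO$. An element of $u_j+sI$ will be called a
{\em lift} of $u_j$. By Nakayama's lemma, any lifts $y_1,\dots,y_N$ of
$u_1,\dots,u_N$ generate $I$. We give $y_j$ the weight $w_j$ and denote by
$I_e(y)$ the ideal generated by the monomials in the $y_j$ of degree at
least $e$.

\begin{theorem}\label{Thm1}
Let $X_0$ satisfy the gap condition. Suppose that, for infinitely many
$t\in T$, the fibre $X_t$ has a non-rational isolated singularity at the
origin. Then there are lifts $y_1,\dots,y_N$ and generators
$\Phi'_1,\dots,\Phi'_p$ of the ideal $(\Phi_1,\dots,\Phi_p)\subset\OO$ such
that $\Phi'_i\in I_{d_i}(y)$. In particular, $(X_t,0)$ is log canonical for
at most finitely many of these $t$.
\end{theorem}

\begin{remarks} {\bf 1.} The statement resembles A.~N.~Varchenko's theorem
that $\mu$-constant deformations of a quasihomogeneous function have
non-negative weight \cite{V}. Here only the non-rationality is assumed to
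persist. Lifting functions from the special fibre by means of multiplier
ideals is a method of Y.-T.~Siu, which was applied to deformations of
singularities by Y.~Kawamata \cite{Km}.\newline
{\bf 2.} For $p=1$ the gap condition never holds, since the monomial
$u_1\cdots u_N$ has degree $d_1-\varepsilon$.
\end{remarks}

Since $X_0$ is a normal complete intersection, $\XX$ is normal, Gorenstein
and flat over $T$ in a Zariski neighbourhood of $(0,0)$. We replace $\XX$ by
an irreducible such neighbourhood. It contains $(0,t)$ for almost all $t$.

\begin{lemma}\label{Lemma1}
There is a prime divisor $E$ on a resolution of $\XX$ such that $\ld(E)\le0$
and the image of $E$ in $\XX$ is the curve $\{u=0\}$.
\end{lemma}

\begin{proof}
Take a resolution $Y\to\XX$ on which the divisor of a generator of the
canonical sheaf of $\XX$ has normal crossings. For almost all $t$, the fibre
$Y_t$ is a resolution of $X_t$ and is transverse to this divisor, and the
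divisor of the canonical form of $X_t$ on $Y_t$ is obtained by restriction.
If $(X_t,0)$ is not rational, this form has a pole over the origin. Hence
there is a component $E$ of the polar divisor on $Y$ whose image $W$ contains
$(0,t)$ for infinitely many of the values $t$ in the theorem. So $W$ contains
the curve $\{u=0\}$. For almost all of these $t$ the set $W\cap X_t$ lies in
the singular locus of $X_t$, and thus has the origin as an isolated point.
Therefore $W$ is a curve.
\end{proof}

For $H\in\OO$ put $v(H)=\ord_E(H|_\XX)$, so that $v(\Phi_i)=\infty$. One has
$v(H)>0$ if and only if $H\in I$. In particular $v(s)=0$.

\begin{lemma}\label{Lemma2}
There are lifts $y_1,\dots,y_N$, a number $\kappa>0$ and an index $l$ such
that $v(y_j)\ge\kappa w_j$ for all $j$, and $v(y')\le\kappa w_l$ for every
lift $y'$ of $u_l$.
\end{lemma}

\begin{proof}
The number $\min_jv(y_j)=v(I)$ is finite and does not depend on the lifts.
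Therefore $\min_jv(y_j)/w_j$ takes only finitely many values. Let $\kappa$ be
the largest one. If every $u_j$ had a lift of value greater than
$\kappa w_j$, then $\kappa$ would not be the largest.
\end{proof}

We fix such $y_j$, $\kappa$ and $l$. Then $v\ge\kappa e$ on $I_e(y)$.

\begin{lemma}\label{Lemma3}
Let $\Psi\in\OO$. Suppose that $\psi=\Psi|_{X_0}$ is a non-zero element of
$\CC[X_0]$ whose lowest homogeneous part has degree $e<d_i$. Then
$v(\Psi)<\kappa d_i$.
\end{lemma}

\begin{proof}
Let $g$ be the lowest part of $\psi$ and take $c$ as in (\ref{gap}). Put
$$
K=\prod w_j,\qquad \bb=(y_1^{K/w_1},\dots,y_N^{K/w_N}),\qquad
\lambda=(w_l-cd_i)/K\ge0,
$$
and let $\bb_0=(u_j^{K/w_j})$ be the restriction of $\bb$ to $X_0$. The
measure
$$
|u_l|^2\,|g|^{-2c}\Bigl(\sum|u_j|^{2K/w_j}\Bigr)^{-\lambda}|\omega|^2
$$
is locally finite on $X_0\setminus\{0\}$. The action of $\tau\in\CC^*$
multiplies it by $|\tau|^{2\delta}$, where
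$$
\delta=w_l-ce-\lambda K-\varepsilon=c(d_i-e)-\varepsilon>0 .
$$
Summing a geometric series, we see that it is finite near the origin too.
Thus $u_l\in\JJ(X_0,g^c\bb_0^\lambda)$.

Next we pass from $g$ to $\psi$. Consider the function
$\widetilde\psi(u,\tau)=
\tau^{-e}\psi(\tau^{w_1}u_1,\dots,\tau^{w_N}u_N)$
on $X_0\times\CC$. It equals $g$ for $\tau=0$, and it is homogeneous if
$\tau$ is given the weight $-1$. So the ideal
$\JJ(X_0\times\CC,\widetilde\psi^c\bb_0^\lambda)$ is homogeneous. By the
restriction theorem it contains an element $u_l+\tau h_1+\tau^2h_2+\dots$
with $h_m\in\CC[X_0]$ homogeneous of degree $w_l+m$. Over $\tau\ne0$ the
$\CC^*$-action trivializes the family. Putting $\tau=1$, we get
$$
u_l+h(u)\in\JJ(X_0,\psi^c\bb_0^\lambda),
$$
where all monomials of the polynomial $h$ have degree greater than $w_l$.

By the restriction theorem for $X_0\subset\XX$, the function $u_l+h(u)$ is
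the restriction of some $H\in\OO$ with
$H|_\XX\in\JJ(\XX,\Psi^c\bb^\lambda)$. Suppose that $v(\Psi)\ge\kappa d_i$.
Since $\ld(E)\le0$, the inequality (\ref{mult}) gives
$$
v(H)>c\,\kappa d_i+\lambda\,\kappa K=\kappa w_l .
$$
Also $v(h(y))>\kappa w_l$. Thus $y'=H-h(y)$ restricts to $u_l$ on $X_0$ and
satisfies $v(y')>\kappa w_l$. After adding a combination of
$\Phi_1,\dots,\Phi_p$, we may assume that $y'\in u_l+s\OO$. As $v(y')>0$, we
have $y'-u_l\in I\cap s\OO=sI$. So $y'$ is a lift of $u_l$, contrary to
Lemma~\ref{Lemma2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Fix $i$ and let $J_i\subset\OO$ be the ideal generated by $I_{d_i}(y)$ and by
the $\Phi_m$ with $d_m<d_i$. It contains a power of $I$, so $\OO/J_i$ is a
finite $\OO_{T,0}$-module. Its reduction modulo $s$ is
$\bigoplus_{e<d_i}\CC[X_0]_e$. Choose a basis of this space consisting of
monomials $u^\mu$. By Nakayama's lemma,
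$$
\Phi_i\equiv\sum_\mu\gamma_\mu y^\mu \pmod{J_i},
\qquad\gamma_\mu\in\OO_{T,0}.
$$
It follows that $v(\sum\gamma_\mu y^\mu)\ge\kappa d_i$. If not all
$\gamma_\mu$ are zero, divide this sum by the highest power of $s$ which
divides all of them. As $v(s)=0$, the quotient $\Psi$ contradicts
Lemma~\ref{Lemma3}. Hence $\Phi_i\in J_i$. Subtracting from each $\Phi_i$ a
combination of the $\Phi_m$ with $d_m<d_i$, we obtain the generators
$\Phi'_i$.

For almost all $t$, the functions $y_j$ are local coordinates on
$\CC^N\times\{t\}$ at the origin, and $X_t$ is given there by equations
$\Phi'_i=0$ of weighted orders at least $d_i$. Suppose that the isolated
singularity $(X_t,0)$ is log canonical. By inversion of adjunction
\cite{Kk}, applied $p$ times, the pair $(\CC^N,\sum\{\Phi'_i=0\})$ is log
canonical at the origin. But the monomial valuation with the weights $w_j$
has log discrepancy at most $\sum w_j-\sum d_i<0$ with respect to this pair.
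This is a contradiction.
\end{proof}

\begin{corollary}\label{Cor1}
Let $X_0$ satisfy the gap condition. Let $(X,0)$ be an isolated singularity
defined by polynomials $f_i=F_i+(\mbox{monomials of degree}>d_i)$,
$i=1,\dots,p$. Then $(X,0)$ is not log canonical, and it cannot be deformed
to a strictly log canonical singularity.
\end{corollary}

\begin{proof}
The first statement follows from the last paragraph of the preceding proof.
The miniversal deformation of $(X,0)$ is given by polynomials of bounded
degree. Consider the space of $p$-tuples of polynomials of at most this
degree which vanish at $0$. Let $\Sigma$ be the set of those tuples which
define a strictly log canonical isolated complete intersection singularity
at $0$. This set is constructible, by resolution in families and Noetherian
induction. If $(X,0)$ can be deformed to a strictly log canonical
singularity, then, translating the singular points to the origin, we see that
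$(f_i)\in\overline\Sigma$. The set $\Sigma$ is invariant under the
substitutions
$f_i\mapsto\tau^{-d_i}f_i(\tau^{w_1}u_1,\dots,\tau^{w_N}u_N)$. Letting
$\tau\to0$ we get $(F_i)\in\overline\Sigma$. So there is a map from a smooth
curve $T$ which sends $0$ to $(F_i)$ and almost all points to $\Sigma$. This
contradicts Theorem~\ref{Thm1}.
\end{proof}

\section{Hypersurfaces obtained from Brieskorn--Pham polynomials}
We shall treat a polynomial as an additional coordinate and give it a weight
larger than its degree. This device is familiar from the theory of plane
branches (see \cite{GT}).

Let $a_0=2,a_1,\dots,a_r$, $r\ge1$, be pairwise coprime integers greater than
$1$. Put
$$
P=\sum_{i=0}^rx_i^{a_i},\qquad D=\prod_{i=0}^ra_i,\qquad
\beta=\frac hD=1-\sum_{i=0}^r\frac1{a_i}.
$$
Let $b_1,\dots,b_S$, $S\ge3$, be integers greater than $1$. Put
$$
F=\sum_{\nu=1}^Sz_\nu^{b_\nu},\qquad B=\operatorname{lcm}(b_\nu),\qquad
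A=B\Bigl(\sum_{\nu=1}^S\frac1{b_\nu}-1\Bigr),
$$
and let $V=\{F=0\}\subset\CC^S$. The grading in which $z_\nu$ has degree
$B/b_\nu$ will be called the {\em $z$-degree}. The form $\omega_V=dz/dF$ has
$z$-degree $A$. We assume that $h>0$, $A>0$, and that there is an integer $k$
with
\begin{equation}\label{unit}
kh-AD=1,\qquad k>2B .
\end{equation}
We also assume that there are monomials of the $z$-degrees $k$ and $k-B$, and
we fix a monomial $G=\prod z_\nu^{\gamma_\nu}$ of $z$-degree $k$.

For an integer $j>0$ put $\sigma(j)=\sum_{i=0}^r\{j/a_i\}$, where
$\{\cdot\}$ is the fractional part. Let $\zeta(j)$ be the remainder of $jA$
modulo $k$. We call $j$ {\em effective} if $\sigma(j)<1$ and there is a
monomial of $z$-degree $\zeta(j)$.

\begin{theorem}\label{Thm2}
Suppose that for every effective $j$ there is a rational number $c$ such that

{\rm (a)} $1/j<c$, and $c$ is less than each of the numbers $1/a_i$,
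$B/(kb_\nu)$, $A/k$;

{\rm (b)} $G^{\,\beta+c\sigma(j)}g_1^c$ is klt on $V\setminus\{0\}$ for every
non-zero homogeneous $g_1\in\CC[V]$ of $z$-degree $\zeta(j)$.

\noindent Let $K$ be an integer greater than all the numbers $kb_\nu/B$.
Then the function
$$
f=F^2+G+\sum_{\nu=1}^Sz_\nu^K+\sum_{i=1}^rx_i^{a_i}
$$
defines an isolated singularity in $(\CC^{S+r},0)$ which is not log canonical
and cannot be deformed to a strictly log canonical one.
\end{theorem}

\begin{proof}
The ordinary degrees of $F^2$ and $G$ are less than $K$. So the polynomial
$F^2+G+\sum z_\nu^K$ has the leading form $\sum z_\nu^K$, and it has only
finitely many critical points. The same then holds for $f$. The hypersurface
$\{f=0\}$ is isomorphic to the complete intersection
$$
F-x_0=0,\qquad P+G+\sum z_\nu^K=0 .
$$
Give $x_i$ the weight $kD/a_i$ and $z_\nu$ the weight $DB/b_\nu$. Since
$k>2B$, the lowest parts of these equations are $F$ and $P+G$. Their degrees
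are $d_1=BD$ and $d_2=kD$. The complete intersection $X_0=\{F=P+G=0\}$ is
smooth outside the loci $x=0$ and $z=0$. These have the codimensions $r+1$
and $S-1$ in $X_0$, so $X_0$ is normal. Moreover
$$
\varepsilon=BD+kD-k(D-h)-D(B+A)=1 .
$$
By Corollary~\ref{Cor1} it suffices to verify the gap condition.
Multiplication by a monomial of $z$-degree $k-B$ sends non-zero functions of
degree $d_1-j$ to non-zero functions of degree $d_2-j$, and a number $c$
which works for the product works for the factor. Hence we need only
consider $d_2$.

Let $x^\mu=\prod x_i^{\mu_i}$ be the $x$-part of a monomial of degree
$d_2-j$, $j>0$, and let $\zeta$ be its $z$-degree. Then
\begin{equation}\label{degree}
kD\sum\frac{\mu_i}{a_i}+D\zeta=kD-j .
\end{equation}
In particular $\sum\mu_i/a_i<1$ and $\zeta<k$. By (\ref{unit}) we have
$kD/a_i\equiv-1\pmod{a_i}$ and $AD\equiv-1\pmod k$. Reducing (\ref{degree})
modulo $a_i$ and modulo $k$, we find that $\mu_i$ is the remainder of $j$
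modulo $a_i$, and that $\zeta=\zeta(j)$. Thus $j$ is effective, and every
non-zero function of degree $d_2-j$ on $X_0$ has the form $g=x^\mu g_1(z)$
with $g_1$ as in (b). Take the number $c$ given for $j$. The inequalities in
(\ref{gap}) follow from (a). It remains to show that $g^c$ is klt on
$X_0\setminus\{0\}$.

Near a point with $x_i\ne0$ one can solve the equation $P+G=0$ for $x_i$.
There $X_0$ is an open subset of $V\times\CC^r$, the remaining $x_l$ being
the coordinates on $\CC^r$. One has $c\mu_l<1$. By (b), $g_1^c$ is klt on
$V\setminus\{0\}$. Since $c\zeta(j)<ck<A$, it is klt at the vertex of $V$ as
well, by homogeneity. So $g^c$ is klt near the point.

Now consider a point with $x=0$, $z\ne0$. We integrate along the fibres of
the projection $X_0\to V$, using $\omega=\pm\,\omega_V\wedge dx/dP$. Put
$\tau=\beta+c\sigma(j)>0$. By homogeneity, for $t\ne0$,
$$
\int_{\{P=t\}}|x^\mu|^{-2c}\,|dx/dP|^2=C\,|t|^{-2\tau},
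$$
where $C$ is the integral over $\{P=1\}$. To see that $C$ is finite, consider
the part of $\{P=1\}$ where $|x_i^{a_i}|$ is the largest of the numbers
$|x_l^{a_l}|$ and lies between $\rho$ and $2\rho$. It is empty if
$2\rho<1/(r+1)$. Forgetting $x_i$ maps it with at most $a_i$ sheets to the
polydisc $|x_l|\le(2\rho)^{1/a_l}$, $l\ne i$, and
$dx/dP=\pm\bigwedge_{l\ne i}dx_l/(a_ix_i^{a_i-1})$. Since $c\mu_l<1$, the
integral over this part is $O(\rho^{-2\tau})$. The sum over the powers $\rho$
of $2$ converges. By Fubini's theorem, the integral of
$|g|^{-2c}|\omega|^2$ near our point is bounded by that of
$C\,|G|^{-2\tau}|g_1|^{-2c}|\omega_V|^2$ near $z$. The latter is finite
by (b).
\end{proof}

\begin{remark}
For $j=1$ the function $g$ would be $x_0\cdots x_r$ times a function of
$z$-degree $A$. It would play the role of the product of all coordinates in
the Introduction. In the examples below the cone $V$ has no function of this
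degree.
\end{remark}

\section{Singularities without strictly log canonical deformations}

\begin{theorem}\label{Thm3}
{\rm (i)} The function {\rm (\ref{example})} defines a non-rational isolated
hypersurface singularity of dimension $7$ which cannot be deformed to a
strictly log canonical singularity.

{\rm (ii)} Such singularities exist in every sufficiently large
dimension $n$.
\end{theorem}

\begin{proof}[Proof of {\rm (i)}]
Take $(a_i)=(2,5,7,11)$ and $(b_\nu)=(2,3,5,17,23)$. The $z$-degrees of the
variables $z_\nu$ are $5865$, $3910$, $2346$, $690$, $510$, and
$$
D=770,\quad h=51,\quad B=11730,\quad A=1591,\quad k=24021 .
$$
Here $kh=1225071=AD+1$ and $k>2B$. The monomials $G=z_1^3z_3z_5^8$ and
$z_1z_3z_5^8$ have the $z$-degrees $k$ and $k-B$. The largest of the numbers
$kb_\nu/B$ is $24021/510=47.1$, so we can take $K=48$. Then $f$ is the
function (\ref{example}), and condition (a) reads $1/j<c<1/47.1$.

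Let us find the effective $j\le100$. Let $r_2,r_3,r_5$ be the remainders of
an integer $\zeta$ modulo $2,3,5$. In a monomial of $z$-degree $\zeta$, the
exponents of $z_1,z_2,z_3$ have these same remainders. The monomials $z_1^2$,
$z_2^3$, $z_3^5$ and $z_4^{17}$ have equal $z$-degrees. So a monomial of
$z$-degree $\zeta$ exists if and only if
$$
R=(\zeta-5865\,r_2-3910\,r_3-2346\,r_5)/30
$$
lies in the semigroup generated by $23$ and $17$. The following table lists
all $j\le100$ with $\sigma(j)<1$.
$$
\begin{array}{rrrr|rrrr}
j&770\,\sigma(j)&\zeta(j)&R&j&770\,\sigma(j)&\zeta(j)&R\\ \hline
1&719&1591&-351&66&484&8922&141\\
2&668&3182&-311&70&280&15286&301\\
16&724&1435&-278&77&693&2402&-337\\
22&418&10981&-38&78&642&3993&-297\\
35&525&7643&-436&80&540&7175&-217\\
36&474&9234&-5&91&749&655&-304\\
46&734&1123&-523&92&698&2246&-264\\
50&530&7487&-363&100&290&14974&56\\
56&224&17033&-123&&&&\\ \hline
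\end{array}
$$
The numbers $56$ and $141$ do not lie in the semigroup, and
$301=2\cdot23+15\cdot17$. Thus the only effective $j\le100$ is $j=70$. Up to
a constant, the corresponding function is $g_1=z_2z_3z_4^2z_5^{15}$.

We turn to (b). Put $Z_\nu=z_\nu^{b_\nu}$. The map $z\mapsto Z$ is a finite
map of $V$ onto the hyperplane $\Lambda=\{\sum Z_\nu=0\}$. Up to a constant,
$\omega_V$ is the product of $\prod Z_\nu^{1/b_\nu-1}$ and the linear volume
form of $\Lambda$. Since the $b_\nu$ are pairwise coprime, we have
$g_1=\prod z_\nu^{n_\nu}\cdot q(Z)$, where $0\le n_\nu<b_\nu$ and $q$ is a
non-zero form of some degree $l$ on $\Lambda$. Write $\sigma=\sigma(j)$. We
have to show that the function
$$
|q|^{-2c}\prod_\nu|Z_\nu|^{-2(1-\theta_\nu)},\qquad
\theta_\nu=\frac{1-(\beta+c\sigma)\gamma_\nu-cn_\nu}{b_\nu},
$$
is locally integrable on $\Lambda\setminus\{0\}$. There the hyperplanes
$Z_\nu=0$ have normal crossings, and $q$ has multiplicity at most $l$ at each
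point. If $cl<\theta<\min\theta_\nu$, then both $|q|^{-2c/\theta}$ and
$\prod|Z_\nu|^{-2(1-\theta_\nu)/(1-\theta)}$ are locally integrable, and
H\"older's inequality applies. So it suffices to check that
\begin{equation}\label{ineq}
(\beta+c\sigma)\gamma_\nu+c(n_\nu+lb_\nu)<1\quad\mbox{for all }\nu .
\end{equation}
Note that $\gamma_\nu\le8$ and $8\beta=408/770<0.53$.

For $j=70$ take $c=1/69$. Then $l=0$, and the left hand side of (\ref{ineq})
is less than $0.53+(8+15)/69<1$. For $j\ge101$ take $c=2/201$. The
congruences used after (\ref{degree}) show that
$kD\sigma+D\zeta(j)\equiv-j\pmod{kD}$. If $kD\sigma+D\zeta(j)<kD$, then
$n_\nu+lb_\nu\le\zeta(j)b_\nu/B\le47.1\,(1-\sigma)$, and the left hand side
of (\ref{ineq}) is less than
$$
0.53+c\,\bigl(8\sigma+47.1\,(1-\sigma)\bigr)\le0.53+47.1\,c<1 .
$$
Otherwise $kD\le kD\sigma+D\zeta(j)\le2kD-k-D$, so that $j\ge k+D$. In this
case we take $c=1/200$ instead, and the left hand side is less than
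$0.53+(8+47.1)/200<1$. In all cases (a) holds as well. Now
Theorem~\ref{Thm2} gives the statement.
\end{proof}

For (ii) we first choose $P$ so that $\sigma(j)\ge1$ in a long range of $j$,
and then adjust $F$ so as to solve (\ref{unit}). From now on $n$ is assumed
to be sufficiently large. Let $u=\lfloor n^{1/100}\rfloor$, let $a_0=2$, and
let $a_1<a_2<\dots$ be the primes greater than $u$. Let $r$ be maximal with
$\sum_{i=1}^{r+1}1/a_i<1/2$. We use the exponents $a_0,\dots,a_r$, and put
$s=r+1$, $M=a_s$. Then
$$
1/M<\beta<2/M,\qquad h<M^s,\qquad\gcd(h,D)=1 .
$$
In particular $h$ is odd. By Mertens' theorem, $\log M/\log u\to\sqrt e$.
Hence $M^{50}<n<M^{70}$, and $r\sim M/\log M$ by the prime number theorem.

\begin{lemma}\label{Lemma4}
One has $\sigma(j)\ge1$ for $3\le j\le n^4$.
\end{lemma}

\begin{proof}
For $j\le u$ one has $\sigma(j)\ge j(1/2-\beta)>1$. Let $j>u$ and suppose
that $\sigma(j)<1$. Then the remainders of $j$ modulo $a_1,\dots,a_r$ have
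sum less than $M$. So at least $r/2$ of them do not exceed $2M/r$, which is
less than $3\log M<u$. The positive integer $\prod_{0\le t\le3\log M}(j-t)$
is therefore divisible by at least $r/2$ different primes. This is
impossible, since its logarithm is $O(\log^2M)$.
\end{proof}

Put $Q=M^{10}$ and $R=\lfloor Q/(40s)\rfloor$.

\begin{lemma}\label{Lemma5}
There are different primes $p_1,\dots,p_s\in(Q,2Q]$, not dividing $h$, such
that every residue modulo $h$ has the form $\sum e_ip_i^{-1}$ with integers
$0\le e_i<R$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of primes in $(Q,2Q]$ which do not divide $h$. It has
more than $M^9$ elements. For $0<t<h$ and $p\in\Pi$ choose
$\xi\equiv tp^{-1}\pmod h$ with $|\xi|\le h/2$, and put
$$
\varphi_t(p)=\Bigl|\frac1R\sum_{e=0}^{R-1}
\exp\bigl(2\pi\sqrt{-1}\,e\xi/h\bigr)\Bigr|
\le\min\Bigl(1,\frac h{2R|\xi|}\Bigr).
$$
If $\varphi_t(p)>1/(2M)$, then $|\xi|<Mh/R$. Hence $p\xi=t+mh$ with
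$|m|<2QM/R+1<M^3$. Each of these numbers $t+mh$ is non-zero and has absolute
value less than $M^{s+4}$, so it has fewer than $M$ prime factors in $\Pi$.
Thus, for fixed $t$, there are at most $2M^4$ such primes $p$, and the mean
value of $\varphi_t$ on $\Pi$ is less than $1/M$.

By Maclaurin's inequality for the elementary symmetric means, the mean value
of $\prod_i\varphi_t(p_i)$ over all $s$-element subsets of $\Pi$ is less than
$M^{-s}$. Since $h<M^s$, some subset satisfies
$\sum_{t=1}^{h-1}\prod_i\varphi_t(p_i)<1$. By Fourier inversion on
$\mathbb Z/h$, the number of representations of any residue is at least
$R^sh^{-1}\bigl(1-\sum_t\prod_i\varphi_t(p_i)\bigr)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}\,{\rm (ii)}]
Choose a prime $q\in[n,3n/2]$ which does not divide $h$, and put
$B=2qp_1\cdots p_s$. The number $BD$ is prime to $h$. By Lemma~\ref{Lemma5}
there are integers $n_i=\lceil11p_i/(20s)\rceil+e_i$ with $0\le e_i<R$ such
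that
$$
A=B\Bigl(\sum_{i=1}^s\frac{n_i}{p_i}-\frac12\Bigr)
$$
satisfies $AD\equiv-1\pmod h$. One has $1/20\le A/B\le3/40$ and $2n_i<p_i$.
Put $m=n+1-r-\sum n_i$. As $\sum n_i\le2Q$, we have $3n/4<m\le n$, and so
$q/2<m\le q$.

The variables of $F$ are divided into groups. For $1\le i\le s$ the $i$-th
group consists of $n_i$ variables with the exponent $p_i$. The $0$-th group
consists of $q-m$ variables with the exponent $q$ and $2m-q\ge1$ variables
with the exponent $2q$. It has $m$ variables, and the reciprocals of their
exponents add up to $1/2$. Thus $A$ and $B$ have the same meaning as in
Section~2, and $S+r=n+1$. Put $k=(AD+1)/h$ and $L=k/B$. Then
$1/20<\beta L<1/10$. Hence $s+2<L<M$, and (\ref{unit}) holds.

To construct $G$, write
$$
k=m_0\frac B{2q}+\sum_{i=1}^sm_i\frac B{p_i}+lB,\qquad
0\le m_0<2q,\quad0\le m_i<p_i .
$$
Then $1\le l\le L$. For $i\ge1$, distribute $m_i$ as evenly as possible among
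the $n_i>p_i/(2s)$ variables of the $i$-th group. The resulting exponents are
at most $2s$. In units of $B/(2q)$, the $z$-degrees in the $0$-th group are
equal to $1$ or $2$, at least one of them is $1$, and their sum is $q$. So
$m_0$ can be realized with exponents at most $2$. The summand $lB$ is
realized by the $2l$-th power of the product of the variables of this group.
We get a monomial $G$ of $z$-degree $k$ with all $\gamma_\nu\le2L+2$.
Replacing $l$ by $l-1$ gives a monomial of $z$-degree $k-B$.

The numbers $j=1,2$ are not effective. Indeed, for them $\zeta(j)=jA$. In a
monomial of this $z$-degree, the sum of the exponents in the $i$-th group,
$i\ge1$, would be congruent to $jn_i$ modulo $p_i$, and hence at least
$jn_i$. Then its $z$-degree would be at least $jB\sum n_i/p_i>jA$. Together
with Lemma~\ref{Lemma4}, this shows that all effective $j$ exceed $n^4$.

Take $c=n^{-4}$ for all of them. Condition (a) holds, because $a_i<M$,
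$kb_\nu/B\le2qL<n^2$ and $k/A\le20L$. The coordinate hyperplanes cut out a
normal crossing divisor on the manifold $V\setminus\{0\}$, and
$2(\beta+c)(2L+2)<1$. So $G^{\,2(\beta+c\sigma(j))}$ is klt there. The
ordinary degree of $g_1$ is less than $2qL<n^2$, and that of $F$ is
$2q\le3n$. By B\'ezout's theorem, $g_1$ has multiplicity at most
$3n^3<1/(2c)$ at each point of $V\setminus\{0\}$. So $g_1^{2c}$ is klt there
too, and (b) follows from the Cauchy--Schwarz inequality.
Theorem~\ref{Thm2} now gives the required singularity in $(\CC^{n+1},0)$.
\end{proof}

\begin{remarks} {\bf 1.} The singularities of Theorem~\ref{Thm3} violate
Reid's conjecture in a strong sense. They cannot even be deformed to a
singularity whose non-rationality is detected by weights, since such a
singularity could be deformed further to a strictly log canonical
one.\newline
{\bf 2.} We do not know the smallest dimension in which such examples exist.
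In particular, the question of the Introduction is not decided here for
$3\le n\le6$.
\end{remarks}

\begin{thebibliography}{EMY}

\bibitem[A]{A} V.~I.~Arnold: Normal forms for functions near degenerate
critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian
singularities. Funct. Anal. Appl. {\bf 6} (1972), 254--272.

\bibitem[B]{B} E.~Brieskorn: Die Hierarchie der 1-modularen
Singularit\"aten. Manuscripta Math. {\bf 27} (1979), 183--219.

\bibitem[EG]{EG} W.~Ebeling, S.~M.~Gusein-Zade: On the arc filtration for the
singularities of Arnold's lists. Math. Proc. Cambridge Philos. Soc.
{\bf 138} (2005), 307--314.

\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c t\u a, T.~Yasuda: Jet schemes, log
discrepancies and inversion of adjunction. Invent. Math. {\bf 153} (2003),
519--535.

\bibitem[GT]{GT} R.~Goldin, B.~Teissier: Resolving singularities of plane
analytic branches with one toric morphism. In: Resolution of Singularities,
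Progr. Math. {\bf 181}, Birkh\"auser, 2000, 315--340.

\bibitem[I]{I} S.~Ishii: On isolated Gorenstein singularities. Math. Ann.
{\bf 270} (1985), 541--554.

\bibitem[IT]{IT} S.~Ishii, M.~Tomari: Hypersurface non-rational singularities
which look canonical from their Newton boundaries. Math. Z. {\bf 237} (2001),
125--147.

\bibitem[Kk]{Kk} M.~Kawakita: Inversion of adjunction on log canonicity.
Invent. Math. {\bf 167} (2007), 129--133.

\bibitem[Km]{Km} Y.~Kawamata: Deformations of canonical singularities.
J. Amer. Math. Soc. {\bf 12} (1999), 85--92.

\bibitem[L]{L} R.~Lazarsfeld: Positivity in Algebraic Geometry II.
Springer, 2004.

\bibitem[M]{M} M.~Musta\c t\u a: Jet schemes of locally complete intersection
canonical singularities. Invent. Math. {\bf 145} (2001), 397--424.

\bibitem[R]{R} M.~Reid: Canonical 3-folds. In: Journ\'ees de G\'eom\'etrie
Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.

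\bibitem[S]{S} K.~Saito: Einfach-elliptische Singularit\"aten. Invent. Math.
{\bf 23} (1974), 289--325.

\bibitem[V]{V} A.~N.~Varchenko: A lower bound for the codimension of the
stratum $\mu={\rm const}$ in terms of the mixed Hodge structure. Moscow Univ.
Math. Bull. {\bf 37} (1982), no.~6, 30--33.

\bibitem[Y]{Y} T.~Yonemura: Hypersurface simple K3 singularities. T\^ohoku
Math. J. {\bf 42} (1990), 351--380.

\end{thebibliography}

\end{document}
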